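\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{\sf colim}
\DeclareMathOperator{\Emb}{\sf Emb}
\DeclareMathOperator{\Map}{\sf Map}
\DeclareMathOperator{\Fun}{\sf Fun}
\DeclareMathOperator{\Alg}{\sf Alg}
\DeclareMathOperator{\Op}{\sf Op}
\DeclareMathOperator{\Open}{\sf Open}
\DeclareMathOperator{\Fact}{\sf Fact}
\newcommand{\snglr}{\mathcal{S}\mathsf{nglr}}
\newcommand{\disk}{\mathcal{D}\mathsf{isk}}
\newcommand{\bsc}{\mathcal{B}\mathsf{sc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
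\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Factorization homology of topological stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayala, Francis, and Tanaka classified homology theories for conically smooth stratified spaces by disk algebras. We prove this classification with no smoothness hypothesis, for all of Siebenmann's locally cone-like spaces (CS sets) and all tangential structures. Uniqueness holds for every symmetric monoidal target, and existence requires only the colimits named in the axioms. On compact spaces, excision alone determines a theory. The geometric input is that every finite-dimensional CS set is obtained from countable disjoint unions of conical charts by finitely many collar-gluings. We also show that a Weiss cosheaf on a finite-dimensional space is determined by its values near finite sets. It follows that homology theories over a CS set are the same as constructible factorization algebras, with no assumption on good covers.
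\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper removes the smoothness hypothesis from the axiomatic characterization of factorization homology on stratified spaces. We begin by recalling that characterization and the use it makes of smoothness.

\medskip

Factorization homology integrates an algebra over a manifold. Lurie \cite{HA} introduced it as a topological form of the chiral homology of Beilinson \& Drinfeld \cite{BD}. Ayala \& Francis \cite{AF} showed that, on topological manifolds with a finite good cover, it is characterized by a multiplicative version of the Eilenberg--Steenrod axioms. Ayala, Francis \& Tanaka \cite[Theorem 2.43]{AFT2} proved the corresponding theorem for \emph{conically smooth} stratified spaces: if $\cV$ is a symmetric monoidal $\infty$-category with sifted colimits, over which $\ot$ distributes, then disk algebras in $\cV$ are equivalent to homology theories valued in $\cV$.

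\medskip

Both proofs cut a space into basic pieces by handle decompositions. In the stratified case these come from the smooth atlas and from tubular neighborhoods of strata \cite{AFT1}. Topological stratified spaces have neither. The natural class here is that of Siebenmann's \emph{CS sets} \cite{Si}, the filtered spaces which are locally a product $\RR^i\times\sC(Z)$ of a Euclidean space and a cone. It contains the $C^0$ stratified spaces of \cite{AFT1}, topological pseudomanifolds, and Alexandrov spaces \cite{Fu}. A stratum of a CS set need not be smoothable, and even a stratum which is a circle need not have a bundle neighborhood \cite[Theorem 8.1]{HTWW}.

\medskip

We now describe the contents, which fall into three parts. Write $\snglr$ for the $\infty$-category of CS sets and open embeddings, and fix a right fibration $\cM\to\snglr$. For instance, $\cM$ may consist of CS sets with a tangential structure, or of those embedded in a fixed CS set. Let $\cD\subset\cM$ consist of the finite disjoint unions of conical charts. A \emph{homology theory} is a functor on $\cM$ which carries disjoint unions to tensor products, collar-gluings to relative tensor products, and sequential unions to colimits (Definition \ref{def:homology}). These form an $\infty$-category $\bH(\cM,\cV)$. Our main result is the following.

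\begin{theorem}[Theorem \ref{main}]
For every symmetric monoidal $\infty$-category $\cV$, the restriction
\[
\bH(\cM,\cV)\longrightarrow\Alg_{\cD}(\cV)
\]
is fully faithful. If $\cV$ admits geometric realizations and sequential colimits, and $\ot$ preserves these in each variable, then it is an equivalence, with inverse given by factorization homology.
\end{theorem}

The continuity axiom can also be weakened. In finite dimensions it can be replaced by an analogue of Milnor's additivity axiom \cite{Mi}, imposed only on disjoint unions of charts (Theorem \ref{nonmonoidal}). On compact spaces it is unnecessary (Theorem \ref{compact}). The weaker hypotheses on $\cV$ suffice in the conically smooth setting as well (Remark \ref{smooth}).

The first part of the paper supplies the geometric input.

\begin{theorem}[Theorem \ref{generation}]
Every finite-dimensional CS set is obtained from countable disjoint unions of conical charts by finitely many collar-gluings.
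\end{theorem}

The proof never cuts across a stratum globally. It deletes a polyhedron inside the charts, starting with the vertices. Each open simplex is closed in what remains and has an evident product neighborhood, so its deletion is a collar-gluing along a possibly noncompact hypersurface. No transversality is needed, and dimension four is not special. Induction on the depth of a CS set is familiar from \cite{Si} and from King's Mayer--Vietoris argument \cite{Ki}. The latter assumes excision for all pairs of open sets, while we have it only along collars.

\medskip

The second part proves the main theorem. We deduce it from a statement with no monoidal structure: a functor on $\cM$ is excisive and continuous exactly when it is a Weiss cosheaf, and exactly when it is left Kan extended from disks. For smooth manifolds, the equivalence of the last two conditions is due to Boavida de Brito \& Weiss \cite{BW}.

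\medskip

The last part concerns factorization algebras. Karlsson, Scheimbauer \& Walde \cite{KSW} identify constructible factorization algebras on $X$ with disk algebras over $X$ when $X$ is conically smooth and has ``enough good disks''. The second hypothesis was verified for manifolds with corners by Carmona \& \v{S}vraka \cite{CS}, and it remains an assumption in \cite{SSS}. We remove both hypotheses.

\begin{theorem}[Theorem \ref{fact}]
For any CS set $X$ and any presentably symmetric monoidal $\cV$, the $\infty$-categories of disk algebras over $X$, of homology theories over $X$, and of constructible factorization algebras on $X$ are equivalent.
\end{theorem}

Good covers are replaced by a general fact, Theorem \ref{hyper}: on a locally compact, second countable Hausdorff space of finite dimension, a map of Weiss cosheaves is an equivalence once it is so on arbitrarily small neighborhoods of all finite sets. Section \ref{sec:examples} shows that finite dimension is needed here and records what we leave open.

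\begin{remark}
We use the language of \cite{HTT} and \cite{HA}, and enlarge the universe when necessary. The functors $\Map(-,v)\colon\cC\to\mathsf{Spaces}^{\sf op}$ preserve colimits and jointly detect them. So in proving that a cocone in $\cC$ is a colimit we may, and will, assume that $\cC$ is cocomplete.
\end{remark}

\section{Recollections}

\subsection{Stratified spaces}

A \emph{filtered space} is a second countable, locally compact Hausdorff space $X$ with closed \emph{skeleta} $\emptyset=X^{-1}\subset X^0\subset X^1\subset\cdots$ whose union is $X$. It is \emph{finite-dimensional} if $X=X^n$ for some $n$. An \emph{embedding} $g\colon X\to Y$ is an open embedding with $g^{-1}(Y^j)=X^j$ for all $j$.

Let $Z$ be a compact finite-dimensional filtered space, and let $\sC(Z)$ be its open cone, with $\sC(\emptyset)$ a point. The $j$-skeleton of $\RR^i\times\sC(Z)$ is $\RR^i\times\sC(Z^{j-i-1})$ for $j\geq i$, and is empty for $j<i$.

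\begin{definition}[\cite{Si}]
A \emph{CS set} is a filtered space $X$ in which each point of $X^i\sm X^{i-1}$ has an open neighborhood isomorphic to some $\RR^i\times\sC(Z)$. A \emph{basic} is a CS set isomorphic to some $\RR^i\times\sC(Z)$. Its \emph{core} is its lowest nonempty skeleton $\RR^i$. A \emph{disk} is a finite, possibly empty, disjoint union of basics.
\end{definition}

The link $Z$ is not assumed to be a CS set. The space $\RR^i\times\sC(Z)$ has an origin $0$, a norm $|(v,[s,z])|=(|v|^2+s^2)^{1/2}$, and a scaling action of $\RR_{>0}$. The formula
\[
\sigma_t(y)=(1+t|y|)^{-1}y,\qquad t\geq 0,
\]
is a path of self-embeddings which starts at the identity, and $\sigma_t$ has image $\{|y|<1/t\}$. These images form a neighborhood basis of $0$. So open subsets of CS sets are CS sets, and the basics form a basis of any CS set. Each $X^i\sm X^{i-1}$ is a topological $i$-manifold. A relatively compact open subset of $X$ is finite-dimensional, and compact subsets have finite covering dimension by the countable sum theorem \cite{En}.

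We give the set of embeddings $\Emb(X,Y)$ the compact-open topology. The resulting $\infty$-category $\snglr$ of CS sets is symmetric monoidal under disjoint union. It has full subcategories $\bsc\subset\disk$ of basics and of disks.

\begin{lemma}\label{equivs}
An embedding $g\colon U\to U'$ between basics is an equivalence in $\snglr$ if and only if the two cores have the same dimension.
\end{lemma}

\begin{proof}
If there are embeddings in both directions, then the lowest nonempty skeleta have the same index. Conversely, suppose the dimensions agree. Then $g$ carries core into core, and after a translation $g(0)=0$. For large $t$ we have $\sigma_t(U')\subset g(U)$, so $h=g^{-1}\sigma_t$ is a right homotopy inverse of $g$. For the same reason $h$ has a right homotopy inverse. So $h$ and $g$ are equivalences.
\end{proof}

\subsection{Disk algebras}

Fix a right fibration $\cM\to\snglr$ with small fibers, and let $\cD\subset\cM$ be the preimage of $\disk$. If $M\in\cM$ lies over $X$, then $\cM_{/M}\simeq\snglr_{/X}$ and $\cD_{/M}\simeq\disk_{/X}$. So a functor $H$ on $\cM$ restricts to the poset $\Open(X)$. We write $H(O)$ for its value on an open set $O\subset X$, leaving $M$ implicit.

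By \cite[Corollary 1.20]{AFT2}, $\cM$ is an $\infty$-operad. A multi-morphism $(M_1,\dots,M_k)\to M$ is an embedding $X_1\sqcup\dots\sqcup X_k\to X$ of underlying spaces, with a lift $M_j\to M$ of each $X_j\to X$. Write $\Op(\cM,\cV)$ for the $\infty$-category of operad maps to a symmetric monoidal $\cV$. Such a map $H$ is \emph{multiplicative} if $\bigotimes_jH(M_j)\to H(M)$ is an equivalence whenever the underlying embedding is an equivalence. The multiplicative maps on $\cD$ are the \emph{disk algebras}
\[
\Alg_\cD(\cV)\subset\Op(\cD,\cV).
\]

\begin{example}
A right fibration $\mathcal B\to\bsc$ is a tangential structure. As in \cite[\S1.1]{AFT2}, let $\cM=\cM\mathsf{fld}(\mathcal B)$ consist of CS sets $X$ with a lift of $\bsc_{/X}\to\bsc$ to $\mathcal B$. Then multiplicative maps are symmetric monoidal functors, and $\cD=\disk(\mathcal B)$. For $\cM=\snglr_{/X}$ one obtains the relative theory, and we write $\Alg_X(\cV)$ for $\Alg_\cD(\cV)$.
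\end{example}

\begin{lemma}\label{kan}
Let $\cW$ be presentably symmetric monoidal. The restriction $\Op(\cM,\cW)\to\Op(\cD,\cW)$ has a fully faithful left adjoint $\int$, \emph{factorization homology}, with values
\[
\int_MA\simeq\colim\bigl(\cD_{/M}\to\cD\xrightarrow{A}\cW\bigr).
\]
If $A$ is multiplicative, then so is $\int A$.
\end{lemma}

\begin{proof}
The left adjoint is operadic left Kan extension \cite[\S3.1.3]{HA}. Its value at $M$ is the colimit of $\bigotimes_jA(D_j)$ over the active morphisms $(D_1,\dots,D_k)\to M$. The inclusion of the tuples with one entry has a left adjoint, disjoint union, so it is final. This gives the formula, which shows that the unit is an equivalence. Basics are connected, so disjoint union is an equivalence $\prod_j\disk_{/X_j}\simeq\disk_{/\bigsqcup_jX_j}$. Since $\ot$ preserves colimits in each variable, $\int A$ is multiplicative if $A$ is.
\end{proof}

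\subsection{Collar-gluings}\label{sec:collar}

A \emph{collar-gluing} of a CS set $X$ is a continuous map $f\colon X\to[-1,1]$ for which there is a homeomorphism $f^{-1}(-1,1)\cong\Sigma\times(-1,1)$ over $(-1,1)$ that carries each skeleton to a product. Its \emph{pieces} are the open sets
\[
X_-=f^{-1}[-1,1),\qquad X_\circ=f^{-1}(-1,1),\qquad X_+=f^{-1}(-1,1].
\]

Let $\sI$ be the poset of proper open subsets $V\subset[-1,1]$ with finitely many components. An inclusion $V\subset V'$ is an \emph{isotopy equivalence} if it is bijective on components and both sets contain the same endpoints $\pm1$. In that case there is a path of self-embeddings of $V'$, fixed near $\pm 1$, from the identity to a homeomorphism onto $V$. The path lifts through the collar. Consequently:
\begin{itemize}
\item $f^{-1}V$ is isomorphic to a disjoint union of pieces, one for each component of $V$;
\item $V\mapsto f^{-1}V$ carries isotopy equivalences to equivalences in $\snglr$.
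\end{itemize}

\begin{definition}\label{def:homology}
A functor $H\colon\cM\to\cC$ is \emph{excisive} if, for each $M$ and each collar-gluing $f$ of its underlying space $X$, the cocone exhibits
\[
\colim_{V\in\sI}H(f^{-1}V)\simeq H(X).
\]
It is \emph{continuous} if likewise $\colim_kH(O_k)\simeq H(X)$ whenever $X$ is the union of open sets $O_0\subset O_1\subset\cdots$. The \emph{homology theories} $\bH(\cM,\cV)\subset\Op(\cM,\cV)$ are the multiplicative maps which are excisive and continuous.
\end{definition}

The localization of $\sI$ at the isotopy equivalences is $\disk_{/[-1,1]}$, and this receives a final functor from $\Delta^{\sf op}$; see \cite[Propositions 2.22 and 2.34]{AFT2} and \cite{KSW}. So the colimit over $\sI$ is the geometric realization of a simplicial object with terms of the form $H(f^{-1}V)$. For multiplicative $H$ it is the bar construction, and the first condition is the $\ot$-excision axiom of \cite[Definition 2.37]{AFT2}:
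\[
H(X_-)\underset{H(X_\circ)}\ot H(X_+)\xrightarrow{\ \simeq\ }H(X).
\]

A \emph{Weiss sieve} on an open set $W$ is a downward closed family of open subsets of $W$ such that each finite subset of $W$ lies in a member. A functor $F$ on $\Open(X)$ is a \emph{Weiss cosheaf} if $F(W)$ is the colimit of $F$ over each Weiss sieve on $W$, for all $W$.

\section{Generation}

In this section, classes of CS sets are understood to be closed under isomorphism. Call a CS set \emph{elementary} if it is finite-dimensional and is a countable disjoint union of basics.

\begin{theorem}\label{generation}
Let $\cS$ be a class of CS sets which contains the elementary ones, and which contains $X$ whenever it contains the three pieces of a collar-gluing of $X$. Then $\cS$ contains every finite-dimensional CS set.
\end{theorem}

\begin{proof}
We use the following observation twice. Let $E_a$ be pairwise disjoint subsets of a metric space, each open in their union $E$. Then they have pairwise disjoint open neighborhoods, namely $\{x\mid d(x,E_a)<d(x,E\sm E_a)\}$.

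Fix $n$, and consider only CS sets with $X=X^n$. We show by descending induction on $i$ that $X\in\cS$ whenever $X^{i-1}=\emptyset$. For $i=n+1$ the space is empty. So fix $i\leq n$, and assume the claim for $i+1$.

\smallskip
\noindent{\bf Step 1: punctured cones.} \emph{For a countable family of basics $\RR^i\times\sC(Z_a)$ and for $0\leq m\leq i$, the class $\cS$ contains}
\[
T_m=\bigsqcup_a\ \RR^{i-m}\times\bigl((\RR^m\times\sC(Z_a))\sm0\bigr).
\]

The $i$-skeleton of $T_0$ is empty, so $T_0\in\cS$. Let $m>0$, and assume $T_{m-1}\in\cS$. Write points of $T_m$ as $(w,t,y)$, with $w\in\RR^{i-m}$, $t\in\RR$, and $y\in\RR^{m-1}\times\sC(Z_a)$. Let $f$ be the function $t/|y|\in[-\infty,\infty]$, truncated to $[-1,1]$. It is continuous because $(t,y)\neq0$.

The coordinates $(w,t/|y|,y)$ trivialize $f$ over $(-1,1)$ and identify the middle piece with $T_{m-1}$. The piece $\{t>-|y|\}$ is elementary, by the coordinates $(w,\log(t+|y|),y)$. The piece $\{t<|y|\}$ is elementary by symmetry. So $T_m\in\cS$.

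\smallskip
\noindent{\bf Step 2: deleting cells.} \emph{Let $k\leq i$. Let $E$ be a closed subset of a CS set $Y$, which as a space is a countable disjoint union of cells $e\cong\RR^k$. Suppose each $e$ has an open neighborhood in $Y$ which is identified with an open neighborhood of $e=e\times0$ in a basic $e\times C_e$, where $C_e=\RR^{i-k}\times\sC(Z_e)$. If $Y\sm E\in\cS$, then $Y\in\cS$.}

Shrink the given neighborhoods to pairwise disjoint ones $G_e$, with union $G$. Choose a closed neighborhood $N$ of $E$ in $Y$ with $N\subset G$. A partition of unity on $e$ gives a continuous function $\rho_e\colon e\to(0,\infty)$ for which the tube
\[
\{(x,y)\in e\times C_e\mid |y|\leq\rho_e(x)\}
\]
lies in $G_e\cap N$. The union $T$ of these tubes is closed in $G$ and lies in $N$, so it is closed in $Y$. Define $f=2|y|/\rho_e(x)-1$ on $T$, and $f=1$ off $T$. This function is continuous on the open sets $G$ and $Y\sm T$, hence on $Y$.

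Scaling in $C_e$ trivializes $f$ over $(-1,1)$, so $f$ is a collar-gluing. The maps $(x,y)\mapsto(x,\rho_e(x)\sigma_1(y))$ identify $\bigsqcup_e e\times C_e$ with $Y_-$, which is therefore elementary. They also identify a space of the form $T_{i-k}$ with $Y_\circ$. Finally, $Y_+=Y\sm E$. So $Y\in\cS$ by Step 1.

\smallskip
\noindent{\bf Step 3: deleting a polyhedron.} Let $X^{i-1}=\emptyset$. Call an open set $O\subset X$ \emph{flat} if it is isomorphic to a countable disjoint union of open subsets of basics $\RR^i\times\sC(Z_a)$. \emph{Let $O$ be flat, and let $F\subset O\cap X^i$ be closed in $X$. Then there is a closed set $P\subset X$ containing $F$ such that $X\sm P\in\cS$ implies $X\in\cS$.}

Choose a closed neighborhood $N$ of $F$ in $X$ with $N\subset O$. The set $O\cap X^i$ is a disjoint union of open subsets of $\RR^i$. Give it a locally finite linear triangulation, so fine that each closed simplex which meets $F$ lies in $N$. Let $P$ be the union of the closed simplices which meet $F$, and let $P_k$ be its simplicial $k$-skeleton. Each $P_k$ is closed in $O$ and lies in $N$, so it is closed in $X$.

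The set $E=P_k\sm P_{k-1}$ is closed in $Y=X\sm P_{k-1}$, and it is the disjoint union of the open $k$-simplices of $P$. After an affine change of coordinates in $\RR^i$, such a simplex $e$ is open in $\RR^k\times0$. Intersecting $e\times\RR^{i-k}\times\sC(Z_a)$ with the summand of $O$ containing $e$, and with $Y$, gives the neighborhood required in Step 2. So $X\sm P_k\in\cS$ implies $X\sm P_{k-1}\in\cS$. Apply this for $k=i,\dots,0$.

\smallskip
\noindent{\bf Step 4: conclusion.} Let $X^{i-1}=\emptyset$. The manifold $X^i$ is covered by cores of basics in $X$. By Ostrand's theorem \cite[\S3.2]{En}, each open cover of an $i$-dimensional metrizable space has an open refinement consisting of $i+1$ families of pairwise disjoint sets. Apply this to $X^i$. The nonempty members of each family are countable in number, and they have pairwise disjoint open neighborhoods in $X$, each inside one of the given basics. Thus $X^i$ is covered by finitely many flat open sets $O_1,\dots,O_r$.

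We induct on $r$. If $r=0$, then $X^i=\emptyset$ and $X\in\cS$. Otherwise, apply Step 3 to $O_r$ and $F=X^i\sm(O_1\cup\dots\cup O_{r-1})$. The $i$-skeleton of $X\sm P$ is covered by the $r-1$ flat sets $O_j\sm P$ with $j<r$. Hence $X\sm P\in\cS$, and so $X\in\cS$.
\end{proof}

The following form of the theorem applies to functors that are not multiplicative.

\begin{cor}\label{induction}
Let $\cG$ be a class of CS sets which contains $X$ whenever $X$ has a collar-gluing $f$ with $f^{-1}V\in\cG$ for all $V\in\sI$.
\begin{enumerate}
\item If $\cG$ contains the elementary CS sets, then it contains all finite-dimensional CS sets.
\item If $\cG$ contains the disks and is closed under sequential unions of open sets, then it contains all CS sets.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), we may take $\cG$ to be the smallest class with the stated properties. For $Y\in\cG$, put $\cG_Y=\{X\in\cG\mid X\sqcup Y\in\cG\}$. This class has the stated gluing property: extend $f$ by the constant $-1$ on $Y$, so that the preimage of $V$ is $f^{-1}V$ or $f^{-1}V\sqcup Y$.

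If $Y$ is elementary, then $\cG_Y$ contains the elementary CS sets, so $\cG_Y=\cG$. Hence, for every $Y\in\cG$, the class $\cG_Y$ contains the elementary CS sets, and again $\cG_Y=\cG$. So $\cG$ is closed under finite disjoint unions. If it contains the pieces of a collar-gluing $f$, it therefore contains each $f^{-1}V$. Theorem \ref{generation} now applies.

For (2), an elementary CS set is a sequential union of disks, and any CS set is a sequential union of finite-dimensional ones.
\end{proof}

\section{Factorization}

\subsection{Disks and finite subsets}

We use Lurie's Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, as he does for manifolds in \cite[\S5.5]{HA}. It concerns a topological space $Y$ and a functor $\chi$ from a small category $J$ to $\Open(Y)$. If the full subcategory $\{a\mid y\in\chi(a)\}$ is weakly contractible for every $y\in Y$, then $Y$ is the homotopy colimit of $\chi$.

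Let $D=D_1\sqcup\dots\sqcup D_k$ be a disk. Choose a chart for each basic $D_j$, and let $c_j$ be its origin.

\begin{lemma}\label{shrink}
For open sets $O_1,\dots,O_k\subset X$, the inclusion of subspaces of $\Emb(D,X)$
\[
\{g\mid g(D_j)\subset O_j\text{ for all }j\}\ \subset\ \{g\mid g(c_j)\in O_j\text{ for all }j\}
\]
is a weak homotopy equivalence. The second subspace is open.
\end{lemma}

\begin{proof}
Precomposition with $\sigma_t$ on each $D_j$ preserves both subspaces. For large $t$ it carries any given compact subset of the second into the first. So every map of $(B^p,\partial B^p)$ into this pair compresses into the smaller subspace. Openness is clear.
\end{proof}

A functor $\chi\colon J\to\Open(X)$ is a \emph{complete Weiss cover} if $\{a\mid S\subset\chi(a)\}$ is weakly contractible for each finite $S\subset X$. A Weiss sieve is an example, since these posets are then nonempty and closed under intersection.

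\begin{prop}\label{descent}
Let $H\colon\cM\to\cC$ be a pointwise left Kan extension of its restriction to $\cD$. Then $\colim_JH\circ\chi\simeq H(X)$ for each $M$ and each complete Weiss cover $\chi$ of its underlying space $X$.
\end{prop}

\begin{proof}
Let $D$ be a disk. The open subsets $\{g\mid g(c_j)\in\chi(a)\text{ for all }j\}$ of $\Emb(D,X)$ satisfy the hypothesis of the Seifert--van Kampen theorem. With Lemma \ref{shrink}, this gives
\[
\colim_{a\in J}\Emb(D,\chi(a))\simeq\Emb(D,X).
\]
Pass to the fiber over a point of $\Emb(D,X)$. We find that the presheaves $\Map_{/X}(-,\chi(a))$ on $\disk_{/X}$ have terminal colimit. The colimit-preserving extension of $H$ from $\disk_{/X}$ to presheaves carries $\Map_{/X}(-,O)$ to $H(O)$, naturally in $O$. The result follows.
\end{proof}

\subsection{Homology theories}

\begin{theorem}\label{nonmonoidal}
For a functor $H\colon\cM\to\cC$ to any $\infty$-category, the following are equivalent.
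\begin{enumerate}
\item $H$ is excisive and continuous.
\item $H(M)$ is the colimit of $H$ over $\cD_{/M}$, for every $M$.
\item For every $M$, the restriction of $H$ to $\Open(X)$ is a Weiss cosheaf.
\end{enumerate}
If all objects of $\cM$ are finite-dimensional, these are also equivalent to:
\begin{enumerate}
\item[(4)] $H$ is excisive, and $\colim_kH(U_1\sqcup\dots\sqcup U_k)\simeq H(M)$ whenever $M$ lies over a disjoint union $\bigsqcup_{k\geq1}U_k$ of basics.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{descent} shows that (2) implies (3).

Assume (3). Both $V\mapsto f^{-1}V$ and $k\mapsto O_k$ generate Weiss sieves on $X$. Each is final in the sieve it generates, because the indices whose value contains a given member of the sieve form a nonempty poset with binary meets. This gives (1), which clearly implies (4).

Assume (1), with $\cC$ cocomplete. Let $LH$ be the left Kan extension of $H|_\cD$, with counit $\epsilon\colon LH\to H$. By the implications already proved, $LH$ is excisive and continuous. Let $\cG$ be the class of CS sets $X$ such that $\epsilon$ is an equivalence at every object over $X$. It satisfies the hypotheses of Corollary \ref{induction}(2), which proves (2). Under (4), the class $\cG$ satisfies the hypotheses of Corollary \ref{induction}(1), and the same conclusion follows.
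\end{proof}

\begin{theorem}[Characterization of factorization homology]\label{main}
Let $\cM\to\snglr$ be a right fibration, and let $\cV$ be a symmetric monoidal $\infty$-category.
\begin{enumerate}
\item The restriction $\bH(\cM,\cV)\to\Alg_\cD(\cV)$ is fully faithful.
\item Suppose $\cV$ admits geometric realizations and sequential colimits, and $\ot$ preserves these in each variable. Then the restriction is an equivalence. Its inverse sends $A$ to the theory $M\mapsto\colim(\cD_{/M}\to\cD\xrightarrow{A}\cV)$, and these colimits exist.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Regard $\cV$ as a full symmetric monoidal subcategory of its presheaf category $\cW$, under Day convolution \cite[Corollary 4.8.1.12]{HA}. Let $H$ and $H'$ be homology theories valued in $\cV$. Form $P=\int(H|_\cD)$ in $\cW$, with counit $\epsilon\colon P\to H$. By adjunction, we must show that
\[
\epsilon^*\colon\Map(H,H')\longrightarrow\Map(P,H')
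\]
is an equivalence. By Theorem \ref{nonmonoidal} and Lemma \ref{kan}, the map $\Map(\epsilon_N,v)$ is an equivalence for all $N\in\cM$ and $v\in\cV$.

A space of natural transformations is a limit of mapping spaces over the twisted arrow category of the source \cite[Proposition 5.1]{GHN}. Apply this to functors $\cM^\ot\to\cW^\ot$, and take the fiber over the identity transformation of the projection $\cM^\ot\to\mathsf{Fin}_*$. This presents $\epsilon^*$ as a limit of finite products of maps
\[
\Map\bigl(\epsilon_{M_1}\ot\dots\ot\epsilon_{M_k},\,H'(M)\bigr),
\]
each associated with a multi-morphism $(M_1,\dots,M_k)\to M$. Let $N$ be the pullback of $M$ along $\bigsqcup_jX_j\to X$. Both $P$ and $H$ are multiplicative, so $\bigotimes_j\epsilon_{M_j}\simeq\epsilon_N$. Each of these maps is therefore an equivalence.

(2) By \cite[Proposition 4.8.1.10]{HA}, there is a fully faithful symmetric monoidal functor from $\cV$ to a presentably symmetric monoidal $\cW$ which preserves geometric realizations and sequential colimits. Given $A\in\Alg_\cD(\cV)$, form $\int A$ in $\cW$. It is a homology theory extending $A$, by Lemma \ref{kan} and Theorem \ref{nonmonoidal}.

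Consider the class of $X$ such that $\int_MA\in\cV$ for all $M$ over $X$. It satisfies the hypotheses of Corollary \ref{induction}(2), since the colimit in the excision axiom is a geometric realization. So $\int A$ takes values in $\cV$. A colimit cocone of $\cW$ which lies in $\cV$ is a colimit cocone of $\cV$. Thus $\int A\in\bH(\cM,\cV)$, and it is given by the stated formula.
\end{proof}

\begin{remark}\label{smooth}
Conically smooth embeddings form different mapping spaces, so \cite[Theorem 2.43]{AFT2} is not literally a special case. But the proofs of Theorem \ref{nonmonoidal}(1)--(3) and Theorem \ref{main} have only two geometric inputs, Corollary \ref{induction}(2) and Proposition \ref{descent}. In the conically smooth setting, the first follows from \cite[Corollary 2.36]{AFT2} by the disjoint union argument above. The second follows from the Seifert--van Kampen theorem and the description of the underlying space of $\disk_{/X}$ by configuration spaces \cite[Lemma 2.21]{AFT2}. So these statements hold in that setting too.
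\end{remark}

\subsection{Excision without continuity}

Write $O\Subset X$ if $O$ is open and has compact closure in $X$.

\begin{theorem}\label{compact}
Let $H\colon\cM\to\cC$ be excisive, and let $M$ lie over $X$. Suppose that $X$ is compact or, more generally, that its identity is isotopic to an embedding with relatively compact image. Then $H(M)$ is the colimit of $H$ over $\cD_{/M}$.
\end{theorem}

\begin{proof}
Assume $\cC$ is cocomplete. For the moment let $X$ be the underlying space of any object. For an excisive functor $F$ and an open set $W\subset X$, put $F^c(W)=\colim_{O\Subset W}F(O)$. A relatively compact subset of a sequential union is relatively compact in some term, so $F^c$ preserves sequential unions.

Let $f$ be a collar-gluing of $X$, with collar $\Sigma\times(-1,1)$. Let $g$ be $2f$ truncated to $[-1,1]$. This is a collar-gluing with $g^{-1}V\cong f^{-1}V$ for all $V\in\sI$. We claim that
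\begin{equation}\label{eq:c}
\colim_{V\in\sI}F^c(g^{-1}V)\simeq F^c(X).
\end{equation}

Given $O'\Subset X$, choose $\Sigma'\Subset\Sigma$ containing the projection of the compact set $\overline{O'}\cap f^{-1}[-\frac12,\frac12]$. Then $O'\cup(\Sigma'\times(-\frac12,\frac12))$ is relatively compact, and $g$ restricts to a collar-gluing of it. So $X$ is a union of open sets $O_1\Subset O_2\Subset\cdots$, on each of which $g$ is a collar-gluing.

Write $V\in\sI$ as an increasing union of $V_k\Subset V$, with each $V_k\subset V$ an isotopy equivalence. The sets $O_k\cap g^{-1}V_k$ are cofinal among the relatively compact open subsets of $g^{-1}V$. Each inclusion $O_k\cap g^{-1}V_k\subset O_k\cap g^{-1}V$ is an equivalence in $\snglr$. Hence the canonical map
\[
F^c(g^{-1}V)\longrightarrow\colim_kF(O_k\cap g^{-1}V),
\]
which is natural in $V$, is an equivalence. Take the colimit over $V$ and apply excision to each $O_k$. The right side becomes $\colim_kF(O_k)=F^c(X)$, which proves \eqref{eq:c}.

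Now consider the counit $\epsilon\colon LH\to H$ from the left Kan extension of $H|_\cD$. Both functors are excisive. The map $\epsilon^c$ is an equivalence on disks, since a disk is exhausted by relatively compact disks. By \eqref{eq:c} and Corollary \ref{induction}(2), $\epsilon^c(X)$ is an equivalence for every $X$.

Under the hypothesis on $X$, the terminal object of $\snglr_{/X}$ admits a morphism to some $O\Subset X$. So the identity of the arrow $\epsilon(X)$ factors as $\epsilon(X)\to\epsilon(O)\to\epsilon^c(X)\to\epsilon(X)$. A retract of an equivalence is an equivalence.
\end{proof}

\section{Constructible factorization algebras}

Let $X$ be a CS set, and let $\fB$ be any basis for its topology which consists of basics. The poset $\Open(X)$ is an operad, with one multi-morphism $(O_1,\dots,O_k)\to O$ when the $O_j$ are disjoint subsets of $O$. It contains $\fB$ as a full suboperad, and it maps to $\snglr_{/X}$.

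An algebra over either operad is \emph{constructible} if it inverts each inclusion between members of $\fB$ whose cores have the same dimension. Write $\Op^{\sf c}(\fB,\cV)$ for the constructible $\fB$-algebras. Write $\Fact^{\sf c}_\fB(X,\cV)\subset\Op(\Open(X),\cV)$ for the \emph{constructible factorization algebras}: the constructible, multiplicative Weiss cosheaves.

For $O\subset X$ open, let $\sD(O)$ be the poset of finite disjoint unions of members of $\fB$ inside $O$. It is a complete Weiss cover of $O$, since the members containing a given finite set form a nonempty cofiltered poset.

\subsection{Localizing at isotopy equivalences}

The argument in this subsection follows the outline of \cite[Proposition 2.22]{AFT2}, as completed by \cite{KSW} for conically smooth spaces and by Arakawa \cite{Ar} for manifolds. See \cite{ACP} for general criteria of this kind. Lemmas \ref{equivs} and \ref{shrink} replace the smooth input.

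\begin{prop}\label{localize}
For any symmetric monoidal $\cV$, restriction is an equivalence $\Op(\bsc_{/X},\cV)\simeq\Op^{\sf c}(\fB,\cV)$.
\end{prop}

\begin{proof}
For a functor $\gamma\colon\mathsf A\to\mathcal A$, let $\mathsf A^w$ be the subcategory of morphisms which $\gamma$ inverts. Say $\gamma$ is \emph{good} if the map $|\mathsf A^w|\to\mathcal A^{\sim}$, from the classifying space to the underlying $\infty$-groupoid, is an equivalence.

Suppose that $\gamma$ and all its slices $\mathsf A_{/a}\to\mathcal A_{/\gamma a}$ are good. We claim that $\gamma$ is a localization. By Mazel-Gee's theorem \cite[Theorem 3.8]{MG}, it suffices to show for all $p$ that
\[
|\Fun([p],\mathsf A)^w|\longrightarrow\Map([p],\mathcal A)
\]
is an equivalence, where the superscript restricts to transformations with components in $\mathsf A^w$. We induct on $p$, noting that the hypothesis passes to slices. For $p>0$, evaluation at the last vertex is a coCartesian fibration $\Fun([p],\mathsf A)^w\to\mathsf A^w$, with fibers $\Fun([p-1],\mathsf A_{/a})^w$. So the left side is
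\[
\colim_{a\in\mathsf A^w}\Map([p-1],\mathcal A_{/\gamma a})\simeq\colim_{a\in\mathcal A^{\sim}}\Map([p-1],\mathcal A_{/a})\simeq\Map([p],\mathcal A).
\]
This proves the claim.

Next we show that $\sD(O)\to\disk_{/O}$ is good for each open $O\subset X$. Take fibers over $D\in\disk^\sim$. We must show that
\[
\colim_{U\in\sD(O)^w}\mathsf{Eq}(D,U)\longrightarrow\Emb(D,O)
\]
is an equivalence, where $\mathsf{Eq}(D,U)$ is the space of equivalences. Let $E(U)\subset\Emb(D,O)$ consist of those $g$ for which each component of $U$ contains exactly one of the points $g(c_j)$, that point lies in its core, and every $g(c_j)$ lies in $U$. This set is open, since each $g(c_j)$ stays in a fixed stratum. By Lemmas \ref{equivs} and \ref{shrink}, the inclusion $\mathsf{Eq}(D,U)\subset E(U)$ is a weak equivalence.

Fix $g$. Any sufficiently small member of $\fB$ containing $g(c_j)$ contains it in its core. So the $U$ with $g\in E(U)$ form a nonempty cofiltered subposet of $\sD(O)^w$. The Seifert--van Kampen theorem gives the desired equivalence. Restricting to connected disks in $X$ shows that $\fB\to\bsc_{/X}$ is good as well.

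Finally, let $\gamma$ be the functor between the symmetric monoidal envelopes of $\fB$ and $\bsc_{/X}$, whose objects are finite tuples of colors. The source and target of $|\mathsf A^w|\to\mathcal A^\sim$ are the free symmetric monoidal $\infty$-groupoids on $|\fB^w|$ and $(\bsc_{/X})^\sim$. So $\gamma$ is good. Its slice over $(U_1,\dots,U_k)$ is $\prod_j\sD(U_j)\to\prod_j\disk_{/U_j}$, which is good. Hence $\gamma$ is a localization, and so it is a symmetric monoidal localization \cite[Proposition 4.1.7.4]{HA}. The universal property of envelopes \cite[\S2.2.4]{HA} and Lemma \ref{equivs} finish the proof.
\end{proof}

\subsection{Weiss cosheaves in finite dimensions}

The next theorem involves no stratification and no monoidal structure. Its proof extends a section over configurations of more and more points. This adapts the argument, which we know from Hoyois, that sheaves on a CW complex are hypercomplete.

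\begin{theorem}\label{hyper}
Let $X$ be a second countable, locally compact Hausdorff space whose compact subsets have finite covering dimension. Let $\mathfrak U$ be a family of open sets which contains a neighborhood basis of every finite subset of $X$, including the empty one. If a map $F\to F'$ of Weiss cosheaves on $X$ is an equivalence on $\mathfrak U$, then it is an equivalence.
\end{theorem}

\begin{proof}
Apply $\Map(-,v)$, and take the fiber over a point of $\Map(F(W),v)$, for $W$ open. Replacing $X$ by $W$, we are reduced to the following assertion: if $E$ is a Weiss sheaf of spaces with $E(U)\simeq*$ for all $U\in\mathfrak U$, then $E(X)\simeq*$. It suffices to prove that $E(X)$ is nonempty for every such $E$. Indeed, the sheaf of paths between two sections satisfies the same hypothesis, and we may iterate.

\smallskip
\noindent{\bf Germs.} Choose a metric on $X$ with compact closed balls. Let $Q$ be the space of compact subsets of $X$, with the Hausdorff metric and with $\emptyset$ isolated. A \emph{down-set} is a subset of $Q$ closed under passing to compact subsets. If $L$ is a compact down-set, its open and closed $\delta$-neighborhoods are down-sets. To see this, let $K'\subset K$, and let $K$ be within distance $\eta$ of $K_0\in L$. Then $K'$ is within $\eta$ of $\{x\in K_0\mid d(x,K')\leq\eta\}\in L$. The closed neighborhoods are also compact.

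For an open down-set $R$, let $E(R)$ be the limit of $E$ over the sieve $\{O\Subset X\mid\overline O\in R\}$. The formation of this sieve preserves unions and binary intersections. So $R\mapsto E(R)$ satisfies Mayer--Vietoris and carries increasing unions to limits. Weiss descent gives $E(R)\simeq E(W)$ when $R$ consists of all compact subsets of an open set $W$. It also gives $E(R)\simeq E(X)$ when $R$ contains all finite sets.

For a compact down-set $L$, let $E[L]$ be the filtered colimit of the $E(R)$ over open down-sets $R\supset L$. This has three properties.
\begin{enumerate}
\item[(a)] $E[L\cup L']\simeq E[L]\times_{E[L\cap L']}E[L']$. Indeed, by compactness, the unions and the intersections of the $\delta$-neighborhoods of $L$ and $L'$ are cofinal among the neighborhoods of $L\cup L'$ and of $L\cap L'$.
\item[(b)] $E[\bigcap_aL_a]\simeq\colim_aE[L_a]$ for a downward directed family, again by compactness.
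\item[(c)] $E[L]\simeq*$ if $L$ is a finite down-set of finite sets. For the down-set ${\downarrow}S$ of all subsets of a finite set $S$, this is the hypothesis on $\mathfrak U$. The case $L=\emptyset$ is clear. The general case follows from (a) by induction on the size of $L$.
\end{enumerate}

\smallskip
\noindent{\bf Extension.} For compact $C\subset X$, let $Y_j(C)$ be the compact down-set of subsets of $C$ with at most $j$ points, and put $Y_{-1}(C)=\emptyset$. The subsets with exactly $l$ points form a space which locally embeds in $C^l$. So $Y_j(C)$ has finite covering dimension, by the countable sum theorem. We claim that
\begin{equation}\label{eq:extend}
E[L\cup Y_j(C)]\longrightarrow E[L]
\end{equation}
is an equivalence for every compact down-set $L$.

By induction on $j$, we may assume $L\supset Y_{j-1}(C)$. Then $L\cup A$ is a compact down-set for every closed $A\subset Y_j(C)$. Fix $s\in E[L]$, and let $\Phi(A)$ be the fiber of $E[L\cup A]\to E[L]$ over $s$. By (a) and (b), $\Phi$ is a $\mathcal K$-sheaf on $Y_j(C)$. That is, it is the functor of germs along closed sets of a sheaf of spaces \cite[Theorem 7.3.4.9]{HTT}.

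The stalk of this sheaf at $S$ is contractible by (a) and (c), because $L\cup\{S\}=L\cup{\downarrow}S$. On a compact metrizable space of finite covering dimension, a sheaf with contractible stalks is terminal \cite[Theorem 7.2.3.6, Corollary 7.2.1.17]{HTT}. So $\Phi(Y_j(C))\simeq*$, which proves the claim.

\smallskip
\noindent{\bf Exhaustion.} Write $X$ as an increasing union of compact sets $C_k$. Start with $L_0=\emptyset$ and the point $s_0\in E[L_0]$. Given $s_{k-1}\in E[L_{k-1}]$, extend it to $L_{k-1}\cup Y_k(C_k)$ by \eqref{eq:extend}. Represent the extension on the open $2\delta$-neighborhood of this down-set, for some $\delta>0$. Let $R_k\subset L_k$ be the open and closed $\delta$-neighborhoods, and let $s_k\in E[L_k]$ be the resulting germ.

The $R_k$ increase, and the restrictions $s_k|_{R_k}$ are successively compatible. They determine a point of $\lim_kE(R_k)\simeq E(\bigcup_kR_k)$. The union contains every finite set, so this is a point of $E(X)$.
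\end{proof}

\subsection{The comparison}

\begin{theorem}\label{fact}
Let $X$ be a CS set, let $\fB$ be a basis consisting of basics, and let $\cV$ be presentably symmetric monoidal. Then the functors
\[
\Alg_X(\cV)\xrightarrow{\ \int\ }\bH(\snglr_{/X},\cV)\longrightarrow\Fact^{\sf c}_\fB(X,\cV)\longrightarrow\Op^{\sf c}(\fB,\cV)
\]
are equivalences. In particular, constructibility of a factorization algebra does not depend on $\fB$.
\end{theorem}

\begin{proof}
The first functor is an equivalence by Theorem \ref{main}. The second is defined by Theorem \ref{nonmonoidal} and Lemma \ref{equivs}.

Operadic left Kan extension from $\bsc_{/X}$ to $\disk_{/X}$ assigns to a disk the tensor product of the values on its components, since the tuple of components is terminal in the indexing category. It is therefore an equivalence $\Op(\bsc_{/X},\cV)\simeq\Alg_X(\cV)$, inverse to restriction. By Proposition \ref{localize}, the composite of the three functors is an equivalence. It remains to show that the third is fully faithful.

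Let $j\colon\fB\to\Open(X)$ be the inclusion. The operadic left Kan extension $j_!$ is fully faithful. So it suffices to show that the counit $j_!j^*F\to F$ is an equivalence for each $F\in\Fact^{\sf c}_\fB(X,\cV)$. For any multiplicative $F$, the value of this counit at $O$ is $\colim_{\sD(O)}F\to F(O)$.

Choose a homology theory $H$ with $j^*H\simeq j^*F$. Proposition \ref{descent} gives $j_!j^*H\simeq H$ on $\Open(X)$. The counit for $F$ is therefore a map $H\to F$ of Weiss cosheaves. It is an equivalence on $\sD(X)$, so it is an equivalence by Theorem \ref{hyper}.
\end{proof}

\begin{remark}
Suppose $X$ is conically smooth, and let $\fB$ consist of the conically smooth basics. The localization theorem of \cite{KSW}, which does not require good disks, identifies $\Op^{\sf c}(\fB,\cV)$ with the conically smooth disk algebras over $X$. So their equivalence with constructible factorization algebras holds for every conically smooth $X$. Moreover, the $\infty$-category $\Alg_X(\cV)$ of \cite{AFT2} depends only on the underlying CS set.
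\end{remark}

\section{Examples}\label{sec:examples}

We close by showing that two of the remaining hypotheses are needed.

\begin{example}[Continuity]
Let $\cV$ be rational chain complexes under direct sum, so that relative tensor products are pushouts. Singular chains form a homology theory. Double dualization is exact, so $X\mapsto C_*(X;\mathbb Q)^{\vee\vee}$ is multiplicative and excisive. The natural map between these functors is an equivalence on disks, but not on a surface of infinite genus. So Theorem \ref{compact} does not extend to all noncompact spaces.
\end{example}

\begin{example}[Finite dimension]
This example is dual to Lurie's \cite[Counterexample 6.5.4.8]{HTT}. Let $X$ be the Hilbert cube. It is homogeneous and homeomorphic to its own closed cone \cite{vM}. So the open subsets homeomorphic to $\sC(X)$ form a basis. Compactly supported cochains $O\mapsto C^*_c(O;\mathbb Z)$ form a cosheaf, and hence a Weiss cosheaf which is multiplicative for the direct sum. It vanishes on all finite disjoint unions of these cones, because $X$ is contractible. Yet its value on $X$ is $\mathbb Z$. So Theorem \ref{hyper} fails in infinite dimensions, as does the analogue of Theorem \ref{fact} for arbitrary spaces that are locally cones.
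\end{example}

\begin{remark}
There is an intermediate class: second countable Hausdorff spaces of finite covering dimension in which each point has an open neighborhood that is a cone on a compact space, with no strata required. Take these cones as the basics. Lemma \ref{shrink} and Proposition \ref{descent} hold with the same proofs. Theorem \ref{hyper}, applied to the counit $LH\to H$, then shows that conditions (2) and (3) of Theorem \ref{nonmonoidal} remain equivalent. We do not know whether excision and continuity imply them in this generality, since the proof of Theorem \ref{generation} uses the Euclidean factor of the charts.
\end{remark}

\end{document}
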